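\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remn}{Remark on notation}
\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\P{\mathcal{P}}\def\eps{\varepsilon}
\def\bn{\boldsymbol{n}}\def\br{\boldsymbol{r}}\def\bs{\boldsymbol{s}}
\def\bx{\boldsymbol{x}}\def\by{\boldsymbol{y}}\def\bz{\boldsymbol{z}}
\def\be{\boldsymbol{e}}

\begin{document}
\title{A short proof of the Furstenberg--S\'ark\"ozy theorem for polynomials in prime variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h\in\Z[x_1,\dots,x_\ell]$ have degree at least two and a root with unit coordinates to every modulus. We show that a subset of $\{1,\dots,N\}$ with no nonzero difference $h(p_1,\dots,p_\ell)$, the $p_i$ prime, has size $O(N\exp(-c(\log N)^{1/4}))$. This contains the theorem of Doyle and Rice for every $\ell$ and removes its nonsingularity hypothesis. The proof constructs a single exponential sum whose real part is almost nonnegative.
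\end{abstract}

\maketitle
\setlength{\parskip}{5pt}

\section{Introduction}

The question of which differences a large set of integers must contain goes back to Lov\'asz and Erd\H{o}s. Write $[N]=\{n\in\N:n\le N\}$, let $\P$ be the set of primes, and for $\mathcal X\subseteq\Z$ put
$$D(\mathcal X,N)=\max\{|A|:A\subseteq[N],\ (A-A)\cap\mathcal X\subseteq\{0\}\}.$$
The bound $D(\mathcal X,N)=o(N)$ is due to Furstenberg \cite{Furst} and S\'ark\"ozy \cite{Sark} for the squares, and to S\'ark\"ozy \cite{Sark} for $\P-1$. For the values of a polynomial at primes, the multiples of a fixed integer give a local obstruction, which the following condition excludes.

\begin{definition}
A nonzero $h\in\Z[x_1,\dots,x_\ell]$ is \textit{$\P$-intersective} if it has a root $\bz_p\in(\Z_p^\times)^\ell$ for every prime $p$, where $\Z_p^\times$ is the group of $p$-adic units.
\end{definition}

For $\ell=1$, Rice \cite{Rice} saved a power of $\log N$ under this condition. Doyle and Rice then treated the \textit{$\P$-Deligne} polynomials. These are the $\P$-intersective polynomials for which a certain family of auxiliary polynomials satisfies a nonsingularity condition modulo all large primes. We will not need the details.

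\begin{theorem}[Doyle and Rice \cite{DRprime}]\label{old}
Let $h\in\Z[x_1,\dots,x_\ell]$ be $\P$-Deligne of degree $k\ge2$. For some $c=c(h)>0$,
$$D(h(\P^\ell),N)\ll_h\begin{cases}
N(\log N)^{-c\log\log\log N}&\text{if }\ell=1,\\
N\exp\big(-c(\log N)^{1/(2(k-1)^2+6)}\big)&\text{if }\ell=2,\\
N\exp\big(-c(\log N)^{1/4}\big)&\text{if }\ell\ge3.
\end{cases}$$
\end{theorem}

We obtain the strongest of these three bounds for all $\ell$, from the local condition alone. Theorem \ref{old} follows at once.

\begin{theorem}\label{main}
Let $\ell\ge1$ and let $h\in\Z[x_1,\dots,x_\ell]$ be $\P$-intersective of degree $k\ge2$. For some $c=c(h)>0$,
$$D(h(\P^\ell),N)\ll_h N\exp\big(-c(\log N)^{1/4}\big).$$
\end{theorem}

The proof in \cite{DRprime} is a density increment iteration. It uses a sieve to remove zeros of the gradient, Deligne's bound, the theory of auxiliary polynomials from \cite{DR}, and, for $\ell=1$, the additive energy theorem of Bloom and Maynard \cite{BM}. None of these appears below. The results we import are classical: the prime number theorem in progressions, Weil's bound in one variable, Vaughan's identity, and the elementary lemma behind Weyl's inequality.

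Several stronger bounds have appeared since \cite{DRprime}. For integer inputs, see Green and Sawhney \cite{GS} and Adajar et al.\ \cite{Adajar}, who use global hypercontractivity. For one prime variable, a preprint of OpenAI \cite{OAI} states the bound $N^{1-c}$, which is stronger than ours. Its proof is an induction built on reflection-positive measures, and takes as input a zero-free half-plane for all Dirichlet $L$-functions.

We use the van der Corput method of Kamae and Mend\`es France \cite{KMF}, which was applied to shifted primes by Slijep\v{c}evi\'c \cite{Slij} and Green \cite{Green}. The closest earlier work is that of Fan and Lott \cite{FL} on squares, building on \cite{FL2}; see also \cite{cubes}. Three ideas in Section \ref{proofsec} are found there: signed coefficients defined by M\"obius inversion from weights resembling $d^{-\eps}$, a Gaussian cutoff, and placing both factors of the major arc approximation in the sector $|\arg z|\le\pi/4$. In place of their dilations we use congruences to $p$-adic roots, as in \cite{Lucier} and \cite{Rice}. What we add is a local estimate valid for every polynomial (Lemma \ref{local}), the observation that the single weight $d^{-\eps}$ suffices (Lemma \ref{sector}), and a reweighting of the primes that cancels the exceptional zero (Lemma \ref{weights}).

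The method cannot give a power saving in the generality of Theorem \ref{main}. Indeed, \cite[Theorem 1.3]{FL} rules this out for the squares, and hence for $h(x)=(x-1)^2$.

\section{Preliminaries}

Fix $h$ as in Theorem \ref{main}, and let $H$ be its homogeneous part of degree $k$. Implied constants may depend on $h$. We take $N$ large and put $M=N^{1/(2k)}$. We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\Z$, and $v_p$ for the $p$-adic valuation.

\subsection{Roots and complete sums}
Fix a root $\bz_p\in(\Z_p^\times)^\ell$ of $h$ for each $p$. For $d\in\N$, choose $\br_d\in\Z^\ell$ congruent to $\bz_p$ modulo $p^{v_p(d)}$ for all $p$. For $\xi=a/q\in\Q$, define the average
$$G_d(\xi)=\Big(\frac{\varphi(d)}{\varphi(dq)}\Big)^{\ell}\sum_{\substack{\bs\in((\Z/dq\Z)^\times)^\ell\\ \bs\equiv\br_d\ (\mathrm{mod}\ d)}}e(\xi h(\bs)).$$
Write $\xi\equiv\sum_p\xi_p\pmod 1$, where the denominator of $\xi_p$ is a power of $p$, and $\xi_p=0$ for $p\nmid q$. Let $g_p(m)$ be the mean of $e(\xi_ph(\bx))$ over those $\bx\in(\Z_p^\times)^\ell$ with $\bx\equiv\bz_p\pmod{p^m}$. Here $h(\bx)$ is read modulo the denominator of $\xi_p$. The Chinese remainder theorem gives
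\begin{equation}\label{crt}
G_d(\xi)=\prod_p g_p(v_p(d)).
\end{equation}

\subsection{Counting primes in arithmetic progressions}
Put $T=\exp(\sqrt{\log M})$. We quote the prime number theorem in progressions together with Page's theorem; see \cite[Chapters 14 and 20]{Dav} or \cite[Chapter 11]{MV}.

\begin{lemma}\label{page}
There is an absolute constant $c_0\in(0,1)$ with the following property. For large $M$ there are $q_0\in\N$, a function $\chi$ that is either a real character modulo $q_0$ or identically zero, and $\rho\in[1/2,1)$ with $(1-\rho)^{-1}\ll q_0$, such that
$$\sum_{\substack{p\le x\\ p\equiv a\ (\mathrm{mod}\ q)}}\log p=\frac1{\varphi(q)}\int_0^x\big(1-1_{q_0\mid q}\,\chi(a)t^{\rho-1}\big)\,dt+O(XT^{-c_0})$$
whenever $q\le T$, $(a,q)=1$, $X\ge\sqrt M$ and $0\le x\le X$.
\end{lemma}

\noindent To pass from the usual statement to this one, note that the range $x\le X/T$ is trivial, and that for larger $x$ a real zero below $1-c/\log T$ contributes only to the error term.

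We are free to put any weights on the primes, so we divide by the density that appears in Lemma \ref{page}. The choice between two scales in the next proof is modelled on \cite{RS}.

\begin{lemma}\label{weights}
Fix $B\ge1$. For large $M$ there are $R\in[T^{c_0/(3B^2)},T]$, a modulus $q_1\le R$, and a function $0<\omega\ll R$ on the integers $n\ge2$, monotone on each class modulo $q_1$, with the following property. If $w(p)=\omega(p)\log p$ on the primes and $w=0$ elsewhere, then
\begin{equation}\label{equi}
\sum_{\substack{n\le x\\ n\equiv a\ (\mathrm{mod}\ q)}}w(n)=\frac x{\varphi(q)}+O(XR^{-B})
\end{equation}
whenever $q\le R^B$, $(a,q)=1$, $X\ge\sqrt M$ and $0\le x\le X$.
\end{lemma}

\begin{proof}
Let $R_0=T^{c_0/(3B^2)}$. If $q_0>R_0^B$, take $R=R_0$, $q_1=1$ and $\omega=1$. No $q\le R^B$ is divisible by $q_0$, so Lemma \ref{page} gives \eqref{equi}.

Otherwise take $R=R_0^B$, so that $R^{3B}=T^{c_0}$, and put
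$$q_1=q_0,\qquad \omega(n)=\big(1-\chi(n)n^{\rho-1}\big)^{-1}.$$
This is monotone on each class modulo $q_0$, and $0<\omega\le(1-2^{\rho-1})^{-1}\ll q_0\le R$. Since $qq_0\le T$, Lemma \ref{page} and partial summation show that the sum of $w(n)$ over $n\le x$ in a reduced class modulo $qq_0$ is $x/\varphi(qq_0)+O(XR^{1-3B})$. Add this over the $\varphi(qq_0)/\varphi(q)\le R$ reduced classes that are congruent to $a$ modulo $q$. The only primes omitted divide $q_0$, and they contribute at most $\log q_0$.
\end{proof}

\begin{remn}
The constant $B=B(h)$ is chosen in Lemma \ref{major}. We write $Y\lesssim Y'$ if $Y\le R^CY'$ for all large $N$, where $C$ depends only on $h$ and on the exponents in any hypotheses of the same form, and \emph{never on $B$}. Thus $\log N\lesssim1$ and $w\lesssim1$ on $[N]$. Since $R=M^{o(1)}$, no fixed positive power of $M$ is $\lesssim1$.
\end{remn}

\subsection{The circle method}
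Call $(d,X)$ \textit{admissible} if $d\le R$ and $M/R\le X\le MR$. For such a pair, let
$$S_{d,X}(\alpha)=\Big(\frac{\varphi(d)}X\Big)^{\ell}\sum_{\substack{\bn\in[X]^\ell,\ h(\bn)\ne0\\ \bn\equiv\br_d\ (\mathrm{mod}\ d)}}w(n_1)\cdots w(n_\ell)\,e(\alpha h(\bn)).$$
As $h$ has at most $kX^{\ell-1}$ zeros in $[X]^\ell$, dropping the condition $h(\bn)\ne0$ changes this by $\lesssim1/M$. The \textit{major arcs} are
$$\mathfrak M(Q)=\{a/q+\beta:\ a\in\Z,\ q\in[Q],\ |\beta|\le Q/M^k\}.$$

\section{Proof of Theorem \ref{main}}\label{proofsec}

\subsection{Main lemma and proof of Theorem \ref{main}}

\begin{lemma}\label{witness}
There is a sum $S(\alpha)=\sum_{0<|m|\le N}a_me(m\alpha)$, with real coefficients supported on $h(\P^\ell)$, such that $S(0)\ge1/2$ and $\Re S(\alpha)\ge-\delta$ for all $\alpha\in\R$, where $0<\delta\ll\exp(-c(\log N)^{1/4})$ and $c=c(h)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
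Let $A\subseteq[N]$ have no nonzero difference in $h(\P^\ell)$, and put $\widehat{1_A}(\alpha)=\sum_{n\in A}e(-n\alpha)$. For $n,n'\in A$ and $|m|\le N$, the congruence $n-n'\equiv m\pmod{2N}$ forces $n-n'=m$. Orthogonality therefore gives
$$\frac1{2N}\sum_{j=0}^{2N-1}\Big|\widehat{1_A}\Big(\frac j{2N}\Big)\Big|^2\Big(\Re S\Big(\frac j{2N}\Big)+\delta\Big)=\delta|A|.$$
Every term is nonnegative, and $j=0$ contributes at least $|A|^2/(4N)$. Hence $|A|\le4\delta N$.
\end{proof}

\subsection{Proof of Lemma \ref{witness}}
We build $S$ from the sums $S_{d,X}$. They are described by the next two lemmas, which are proved in Section \ref{expsec}.

\begin{lemma}\label{minor}
There is $C_1=C_1(h)$, independent of $B$, such that $|S_{d,X}(\alpha)|\le1/R$ for all $\alpha\notin\mathfrak M(R^{C_1})$ and all admissible $(d,X)$.
\end{lemma}

\begin{lemma}\label{major}
Let $B=B(h)$ be sufficiently large. If $q\le R^{C_1}$, $|\beta|\le R^{C_1}/M^k$ and $(d,X)$ is admissible, then
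$$S_{d,X}(a/q+\beta)=G_d(a/q)\int_{[0,1]^\ell}e(\beta X^kH(\by))\,d\by+O(1/R).$$
\end{lemma}

Let $\Sigma=\{z\in\C:|\Im z|\le\Re z\}$. This sector is closed and convex, and a product of two of its elements has nonnegative real part. An average over $X$ will move the integral in Lemma \ref{major} into $\Sigma$. A signed average over $d$ almost does the same for the complete sum.

\begin{lemma}\label{sector}
There are $c_2,C_2>0$, depending only on $h$, such that the following holds for all sufficiently small $\eps>0$. Put $Z=\exp(C_2/\eps^2)$ and
$$\lambda_d=\sum_{m\le Z/d}\mu(m)(dm)^{-\eps}\qquad(d\le Z).$$
Then $\sum_d\lambda_d=1$, and for every $\xi\in\Q$ the number $\sum_d\lambda_dG_d(\xi)$ lies within $O(e^{-c_2/\eps})$ of $\Sigma$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{witness}]
Choose $\eps$ so that $Z=R^{1/3}$. Then $1/\eps\gg\sqrt{\log R}\gg(\log N)^{1/4}$ and $\sum_d|\lambda_d|\le Z^2=R^{2/3}$. Define
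$$S(\alpha)=\sum_{d\le Z}\lambda_d\int_{1/R}^{R}S_{d,Mt^{2/k}}(\alpha)\,2e^{-\pi t^2}\,dt.$$
All the pairs $(d,Mt^{2/k})$ are admissible, because $k\ge2$. The coefficients of $S$ are real, and its frequencies are nonzero elements of $h(\P^\ell)$ of size $O((MR)^k)=o(N)$.

If $\alpha\notin\mathfrak M(R^{C_1})$, then $|S(\alpha)|\le R^{-1/3}$ by Lemma \ref{minor}. Otherwise write $\alpha=a/q+\beta$, apply Lemma \ref{major}, and extend the integral in $t$ to $(0,\infty)$, which adds Gaussian mass $O(1/R)$. This gives
$$S(\alpha)=I(\beta)\sum_{d\le Z}\lambda_dG_d(a/q)+O(R^{-1/3}),$$
where
$$I(\beta)=\int_{[0,1]^\ell}\int_0^\infty e\big(\beta M^kH(\by)t^2\big)\,2e^{-\pi t^2}\,dt\,d\by=\int_{[0,1]^\ell}\big(1-2i\beta M^kH(\by)\big)^{-1/2}\,d\by.$$
The square root is the principal one, so the last integrand lies in $\Sigma$ and has modulus at most $1$. The same is then true of $I(\beta)$, and Lemma \ref{sector} yields $\Re S(\alpha)\ge-O(e^{-c_2/\eps}+R^{-1/3})$. Finally, $I(0)=G_d(0)=1$, so $S(0)=1+O(R^{-1/3})$.
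\end{proof}

\subsection{Proof of Lemma \ref{sector}}
We need one fact about the local factors, proved in Section \ref{localsec}: as a function of $m$, each $g_p(m)$ is close to a step from $0$ to $1$. Put $L=3k\ell$.

\begin{lemma}\label{local}
For each $\xi\in\Q$ and each prime $p$ there is an integer $n_p\ge0$, equal to $0$ if $\xi_p=0$, such that
$$g_p(m)=1\quad(m\ge n_p),\qquad |g_p(n_p-j)|\ll\min(p^{-1/2},p^{-j/L})\quad(1\le j\le n_p).$$
The implied constant depends only on $k$ and $\ell$.
\end{lemma}

\noindent Using the first bound in the minimum for $j\le L$ and the second for $j>L$, we obtain
\begin{equation}\label{localsum}
\sum_{j=1}^{n_p}p^{j\eps}|g_p(n_p-j)|\ll p^{L\eps-1/2}\qquad\Big(0\le\eps\le\frac1{2L}\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{sector}]
Set $g_p(-1)=0$. By \eqref{crt},
$$\Delta_d:=\sum_{m\mid d}\mu(m)G_{d/m}(\xi)=\prod_p\big(g_p(v_p(d))-g_p(v_p(d)-1)\big).$$
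The definition of $\lambda_d$ gives
$$\sum_{d\le Z}\lambda_dG_d(\xi)=\sum_{d\le Z}\Delta_dd^{-\eps}.$$
For $\xi=0$ we have $\Delta_d=1_{d=1}$, so $\sum_d\lambda_d=1$. In general $\Delta_d=0$ unless $d\mid\prod_pp^{n_p}$. We show that the full sum $F=\sum_{d\ge1}\Delta_dd^{-\eps}$ is close to $\Sigma$, and then that its tail is small. Let $u$ be the product of the primes with $n_p\ge1$.

\noindent\textit{The full sum.} It factors as
$$F=\prod_{p\mid u}(1-p^{-\eps})\sum_{m\ge0}g_p(m)p^{-m\eps}=\prod_{p\mid u}p^{-n_p\eps}(1+\theta_p),\qquad\theta_p=(1-p^{-\eps})\sum_{j=1}^{n_p}p^{j\eps}g_p(n_p-j).$$
By \eqref{localsum}, $|\theta_p|\ll\eps p^{L\eps-1/2}\log p$. For $y\ge1$, split the primes at $y^2$ and use Chebyshev's bound $\sum_{p\le y^2}p^{-1/2}\log p\ll y$ to get
$$\sigma:=\sum_{p\mid u}|\theta_p|\ll\eps y^{2L\eps}\Big(y+\frac{\log u}y\Big).$$
Take $y=\eta/\eps$, where $\eta=\eta(h)\in(0,1)$ is small. Since $y^{2L\eps}\le\eps^{-2L\eps}\le e^L$, we find that
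$$\sigma\le\tfrac14+C\eps^2\log u$$
for some $C=C(h)$. If $C\eps^2\log u\le1/4$, then $\sigma\le1/2$ and
$$|\arg F|\le\sum_{p\mid u}\arcsin|\theta_p|\le\frac\pi2\sigma\le\frac\pi4,$$
so $F\in\Sigma$. Otherwise $\sigma\le2C\eps^2\log u\le\frac\eps2\log u$, and
$$|F|\le u^{-\eps}e^{\sigma}\le u^{-\eps/2}\le e^{-1/(8C\eps)}.$$
In both cases $F$ lies within $e^{-1/(8C\eps)}$ of $\Sigma$.

\noindent\textit{The tail.} For $p\mid u$, the case $\eps=0$ of \eqref{localsum} gives
$$\sum_{m\ge0}|g_p(m)-g_p(m-1)|\,p^{-m\eps/2}\le p^{-\eps/2}+2\sum_{0\le m<n_p}|g_p(m)|\le1-\frac\eps4+\frac{C'}{\sqrt p}$$
with $C'=C'(h)$. This is at most $1$ once $p\ge(4C'/\eps)^2$. Hence
$$\sum_{d>Z}|\Delta_d|d^{-\eps}\le Z^{-\eps/2}\sum_{d\ge1}|\Delta_d|d^{-\eps/2}\le Z^{-\eps/2}\exp\Big(\sum_{n<(4C'/\eps)^2}\frac{C'}{\sqrt n}\Big)\le\exp\Big(\frac{8C'^2-C_2/2}{\eps}\Big).$$
With $C_2=16C'^2+2$, the right side is $e^{-1/\eps}$.
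\end{proof}

\section{Exponential Sum Estimates}\label{expsec}

It remains to prove Lemmas \ref{major}, \ref{local} and \ref{minor}. The techniques are standard, and the three proofs are independent.

\subsection{Major arc estimate}

\begin{proof}[Proof of Lemma \ref{major}]
Take $B\ge C_1+1$, so that $dq\le R^B$. In $S_{d,X}$, restore the zeros of $h$ and delete the tuples in which some $n_i$ divides $dq$. This affects $\lesssim X^{\ell-1}$ tuples and so costs $\lesssim1/M$. The remaining prime tuples fall into the classes $\bs$ in the definition of $G_d(a/q)$, of which there are at most $q^\ell$.

Fix one such class. On $[0,X]$, compare the measure that puts mass $w(n)$ at each $n\equiv s_i\pmod{dq}$ with the measure $dx/\varphi(dq)$. By \eqref{equi}, both have total mass $O(X)$, and their distribution functions differ by $O(XR^{-B})$. Since $|\beta|X^k\lesssim1$, the function $e(\beta h(\bx))$ has variation $\lesssim1$ in each variable on $[0,X]^\ell$. Replacing one measure at a time, by partial summation, gives
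$$\Bigg|\sum_{\substack{\bn\in[X]^\ell\\ \bn\equiv\bs\ (\mathrm{mod}\ dq)}}w(n_1)\cdots w(n_\ell)e(\beta h(\bn))-\frac{X^\ell}{\varphi(dq)^\ell}\int_{[0,1]^\ell}e(\beta h(X\by))\,d\by\Bigg|\lesssim X^\ell R^{-B}.$$
Multiply by $(\varphi(d)/X)^\ell e(ah(\bs)/q)$, sum over $\bs$, and use $|\beta h(X\by)-\beta X^kH(\by)|\lesssim1/M$. We obtain the stated main term with an error $\lesssim R^{-B}+1/M$. The exponent implicit here does not depend on $B$, so the error is $O(1/R)$ when $B$ is large.
\end{proof}

\subsection{Local cancellation}\label{localsec}
We use Weil's bound \cite{Weil}: if $f\in\F_p[y]$ and $1\le\deg f<p$, then
$$\Big|\sum_{y\in\F_p}e(f(y)/p)\Big|\le(\deg f-1)\sqrt p.$$
For a polynomial $f$ over $\Q_p$, let $v(f)$ be the least valuation of its coefficients. Give $\Z_p^\ell$ its Haar probability measure.

\begin{lemma}\label{sublevel}
If $f\in\Z_p[y_1,\dots,y_\ell]$ is nonzero of degree at most $k$, and $t\in\Z$, then the set where $v_p(f(\by))\ge v(f)+t$ has measure at most $k\ell p^{-\lceil t/(k\ell)\rceil}$.
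\end{lemma}

\begin{proof}
We may assume $t\ge1$. Put $m=\lceil t/(k\ell)\rceil-1$, so that $k\ell m<t$. It suffices to show, for all $m\ge0$, that the set where $v_p(f(\by))>v(f)+k\ell m$ has measure at most $k\ell p^{-m-1}$.

Let $\ell=1$. If the measure were larger, the set would contain $k+1$ points whose differences have valuation at most $m$. Lagrange interpolation at these points would show that every coefficient of $f$ has valuation greater than $v(f)$, which is absurd.

For $\ell>1$, view $f$ as a polynomial in $y_1$, and choose a coefficient $f_*(y_2,\dots,y_\ell)$ with $v(f_*)=v(f)$. By induction, the value of $f_*$ has valuation at most $v(f)+k(\ell-1)m$ outside a set of measure at most $k(\ell-1)p^{-m-1}$. Outside that set, apply the one-variable case in $y_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Assume $\xi_p\ne0$, and let $f_m(\by)=\xi_ph(\bz_p+p^m\by)$. Then $g_p(m)$ is the mean of $e(f_m)$ over
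$$E=\{\by\in\Z_p^\ell:\bz_p+p^m\by\in(\Z_p^\times)^\ell\}.$$
This is a union of classes modulo $p$, of measure at least $(1-1/p)^\ell$. Since $f_{m+1}(\by)=f_m(p\by)$ and $f_m$ has no constant term, we have $v(f_{m+1})\ge v(f_m)+1$. Let $n_p$ be the least $m\ge0$ with $v(f_m)\ge0$. Then $g_p(m)=1$ for $m\ge n_p$.

For $m=n_p-j$ with $1\le j\le n_p$, we can write $f_m=f/p^s$ with $s\ge j$ and $v(f)=0$. It is enough to prove that
$$J:=\Big|\int_Ee(f(\by)/p^s)\,d\by\Big|\ll\min(p^{-1/2},p^{-s/L}).$$
As $f$ has no constant term, we may relabel so that $y_1$ occurs in a monomial of $f$ with unit coefficient.

Suppose $s=1$. We may assume $p>k$, and we may replace $E$ by $\Z_p^\ell$ at a cost of at most $\ell/p$. Apply Lemma \ref{sublevel} with $t=1$ to the coefficient of the relevant power of $y_1$. It shows that, outside a set of $(y_2,\dots,y_\ell)$ of measure $O(1/p)$, the reduction of $f$ modulo $p$ is a nonconstant polynomial in $y_1$. Weil's bound gives $J\ll p^{-1/2}$.

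Suppose $s\ge2$, and put $t=\lfloor s/2\rfloor$. For $x\in\Z_p$, the translation $y_1\mapsto y_1+p^{s-t}x$ preserves $E$ and multiplies the integrand by $e(x\,\partial_1f(\by)/p^t)$. Averaging over $x$ shows that $J$ is at most the measure of the set where $p^t\mid\partial_1f(\by)$. Our choice of $y_1$ ensures that $p^{v(\partial_1f)}\le k$, so Lemma \ref{sublevel} gives
$$J\le k\ell\,p^{v(\partial_1f)-\lceil t/(k\ell)\rceil}\le k^2\ell\,p^{-\lceil t/(k\ell)\rceil}.$$
This suffices, because $\lceil t/(k\ell)\rceil\ge\max(1,s/L)$.
\end{proof}

\subsection{Minor arc estimate}
We need a form of Weyl's inequality that allows two weights.

\begin{lemma}\label{weyl}
Let $r\ll1$ and $2\le K\ll1$. Let $f\in\R[y_1,\dots,y_r]$ have degree at most $K$, and let $\theta$ be its coefficient of $y_{i_1}\cdots y_{i_K}$, where indices may repeat. Let $Y_1,\dots,Y_r\in[N]$, and let $\Omega\subseteq[Y_1]\times\dots\times[Y_r]$ meet each axis-parallel line in an interval. For $t=1,2$, let $b_t:\Z^r\to\C$ be independent of $y_{i_t}$, with $|b_t|\lesssim1$. If
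$$\Big|\sum_{\by\in\Omega}b_1(\by)b_2(\by)e(f(\by))\Big|\gtrsim Y_1\cdots Y_r,$$
then either some $Y_i\lesssim1$, or $\|q\theta\|\lesssim(Y_{i_1}\cdots Y_{i_K})^{-1}$ for some positive integer $q\lesssim1$.
\end{lemma}

\begin{proof}
Rescale so that $|b_t|\le1$. Put $U_t=Y_{i_t}$, $V=U_1\cdots U_{K-1}$ and $W=VU_K$. We may assume that every $U_t$ exceeds a sufficiently large fixed power of $R$. Write $\langle\Phi\rangle=(Y_1\cdots Y_r)^{-1}\sum_{\by}\Phi(\by)$, and let $\be_i$ be the $i$th basis vector. If $\Phi$ is supported in the box and $|b|\le1$ is independent of $y_{i_t}$, then Cauchy--Schwarz in the other variables gives
$$|\langle b\,\Phi\rangle|^2\le\frac1{U_t}\sum_{|u_t|<U_t}\big|\big\langle\Phi(\cdot+u_t\be_{i_t})\overline{\Phi}\big\rangle\big|.$$
Apply this for $t=1,\dots,K-1$, using Cauchy--Schwarz in the earlier shifts each time. The first step removes $b_1$. It leaves the weight $b_2(\cdot+u_1\be_{i_1})\overline{b_2}$, which is independent of $y_{i_2}$. If $K\ge3$, the second step removes this weight; if $K=2$, it is constant in the final variable $y_{i_K}$.

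The resulting sum runs over an intersection of translates of $\Omega$. Its phase is linear in $y_{i_K}$ with slope $\kappa\theta u_1\cdots u_{K-1}$, where $\kappa\in[K!]$ is the product of the factorials of the exponents in our monomial. Summing the geometric series in $y_{i_K}$, we get
$$W\lesssim\sum_{|u_1|<U_1}\cdots\sum_{|u_{K-1}|<U_{K-1}}\min\big(U_K,\|\kappa\theta u_1\cdots u_{K-1}\|^{-1}\big).$$
The terms with $u_t=0$ contribute $O(W/U_t)$ and can be dropped. Group the others by $n=|u_1\cdots u_{K-1}|$. Cauchy--Schwarz and the divisor estimate $\sum_{n\le V}\tau_{K-1}(n)^2\ll V(\log 2V)^{O(1)}$ give $W^2\lesssim V\sum_{n\le V}\min(U_K,\|\kappa\theta n\|^{-1})^2$, and hence
$$W\lesssim\sum_{n\le V}\min\big(U_K,\|\kappa\theta n\|^{-1}\big)\ll W\Big(\frac1q+\frac1{U_K}+\frac qW\Big)\log(2Wq).$$
The last inequality is \cite[Lemma 2.2]{Vaughan}, and it holds whenever $|\kappa\theta-a/q|\le q^{-2}$ with $(a,q)=1$.

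The term $1/U_K$ can be dropped. So there is $Q$, with $1\le Q\lesssim1$, such that every such approximation with $q\le W$ satisfies $1/q+q/W\ge2/Q$. Dirichlet's theorem provides one with $q\le W/Q$ and $\|q\kappa\theta\|\le Q/W$. Then $q\le Q$, and $\kappa q$ is the required integer.
\end{proof}

\begin{proof}[Proof of Lemma \ref{minor}]
Suppose that $|S_{d,X}(\alpha)|>1/R$ for an admissible pair. It suffices to find a positive integer $q$ with
\begin{equation}\label{goal}
q\lesssim1\quad\text{and}\quad\|q\alpha\|\lesssim X^{-k}.
\end{equation}
Let $w_i$ be the restriction of $w$ to those $n\le X$ with $n\equiv(\br_d)_i\pmod d$. Restoring the zeros of $h$, we have
$$\Big|\sum_{\bn\in[X]^\ell}w_1(n_1)\cdots w_\ell(n_\ell)e(\alpha h(\bn))\Big|\gtrsim X^\ell.$$
Choose a nonzero term $\gamma x_{i_1}\cdots x_{i_k}$ of $H$. If it involves two different variables, arrange that $i_1\ne i_2$. Then Lemma \ref{weyl}, with $b_1=\prod_{i\ne i_1}w_i(n_i)$ and $b_2=w_{i_1}(n_{i_1})$, gives \eqref{goal}.

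Otherwise we may take the term to be $\gamma x_1^k$. By the pigeonhole principle, fix $n_2,\dots,n_\ell$ and the class of $n_1$ modulo $dq_1$. On this class $\omega$ is monotone and $O(R)$, so partial summation removes it. Next detect the class by additive characters, which alters only the linear term of the phase, and insert the higher prime powers at a cost of $O(\sqrt X\log X)$. We obtain $x\le X$ and a real polynomial $f$ of degree at most $k$, whose coefficient of $n^k$ is $\gamma\alpha$, such that
$$\Big|\sum_{n\le x}\Lambda(n)e(f(n))\Big|\gtrsim X.$$
Vaughan's identity \cite[Chapter 24]{Dav} states that
$$\Lambda=\Lambda_{\le}+\mu_{\le}*\log-(\mu_{\le}*\Lambda_{\le})*1+\mu_{>}*(\Lambda_{>}*1),$$
where the subscripts restrict a function to $n\le X^{1/3}$ or to $n>X^{1/3}$. The first term is negligible. Each of the others has the form $a*b$, where $|a|,|b|\le\log X$ on $[X]$, and where $a(m)b(n)\ne0$ with $mn\le X$ forces $m\le X^{2/3}$. Hence, for one of them and some power of two $U\le2X^{2/3}$,
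$$\Big|\sum_{\substack{U/2<m\le U\\ mn\le x}}a(m)b(n)e(f(mn))\Big|\gtrsim X.$$
Apply Lemma \ref{weyl} to the term $\gamma\alpha m^kn^k$, on the box $[U]\times[2X/U]$. Since $2X/U\ge X^{1/3}$, either \eqref{goal} holds or $U\lesssim1$.

In the latter case $a\ne\mu_>$, so $b$ is $1$ or $\log$. Fix $m\le U$ by the pigeonhole principle and remove $b$ by partial summation. The sum of $e(f(mn))$ over $n$ in some subinterval of $[X]$ then has modulus $\gtrsim X$. Lemma \ref{weyl}, with $r=1$ and $b_1=b_2=1$, gives $q\lesssim1$ with $\|q\gamma m^k\alpha\|\lesssim X^{-k}$. As $m\lesssim1$, this proves \eqref{goal}.
\end{proof}

\end{document}
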